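\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}

\title{Free fermions and parafermions in disguise without degeneracies:\\
an infinite family of local spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spin chains solved by ``free fermions in disguise'' usually have exponentially degenerate
energy levels. Pozsgay recently found an exception, built from two commuting Hamiltonians.
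We show that his model is the first member of an infinite family. For every $n\ge3$ and
$N\ge2$ we construct open chains of $N$-state spins with $n-1$ commuting finite-range
Hamiltonians. They have free-parafermion spectra, and for $N=2$ they are Hermitian and
free-fermionic. The number of modes equals the number of spins, and we prove that the
spectrum of the sum is non-degenerate for generic couplings. Pozsgay's model is the case
$n=3$, $N=2$. The multispin chains of Alcaraz and Pimenta, of any range, appear as
endpoints of the family.
\end{abstract}

\section{Introduction}

A spin chain can have the spectrum of free particles even if its Hamiltonian looks
interacting. In the Ising and XY chains the particles are supplied by the Jordan-Wigner
transformation. Baxter's $\Z_N$ chain \cite{baxter,fendley-para} has energies of the form
$\sum_r\omega^{s_r}\eps_r$, with $\omega$ an $N$-th root of unity, and one speaks of free
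parafermions. Fendley's ``free fermions in disguise'' (FFD) \cite{ffd} showed that free
spectra also occur beyond the Jordan-Wigner framework. His model was extended to every
interaction range and every $N$ \cite{ap}, and to large classes of frustration graphs
\cite{ecf,unified,mann}.

The FFD chain and its multispin extensions have too few modes to fill the Hilbert space, so
every level is exponentially degenerate. Pozsgay \cite{pozsgay} removed this feature in one
qubit model. He found two commuting local Hamiltonians, each carrying half of the required
modes, and left other mechanisms to future work. The degeneracy of the FFD chain itself can
be resolved by non-local charges \cite{vp,complexity}. It can also be lifted by boundary
terms, but the spectrum then becomes nested or interacting \cite{zpc}. We know of no local
non-degenerate model of this type with more than two coupled components, or with $N>2$.

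In this work we construct such models for any number of components and any $N$. The
transfer matrices are sums over walks of $k=1,\dots,n-1$ particles on an auxiliary ring of
$n$ sites. The main difficulty is to meet two demands together. All $n-1$ transfer matrices
must yield finite-range Hamiltonians, and their modes must exhaust the Hilbert space. We
meet both by taking the sequence of moves and the boundary states from a multi-species
exclusion process on the ring.

Several of our tools are adapted from earlier work. Networks with one Weyl algebra per
vertex were studied by Sergeev \cite{sergeev}. Proving commutativity by superposing two
configurations is the method of Goncharov and Kenyon \cite{gk}. Our transfer matrices are
nested quantum minors, and the root-of-unity product formula for such minors goes back to
Tarasov \cite{tarasov}. Related formulas were recently obtained for $N=2$ in \cite{zpc}, and
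for the quantized six-vertex model with odd $N$ in \cite{ikty}, where they fix the
eigenvalues up to multiplicities. The ladder operators follow Sklyanin's separation of
variables \cite{sklyanin}. We prove the versions that we need. The new results are the local
Hamiltonians, the exact mode count and the absence of degeneracies.

In the next section we define the models. Subsection \ref{sec:main} states the results and
explains where they are proved.

\medskip\noindent
{\bf The use of AI in this work.} This note was written by an AI model. All arguments are
analytic, and no numerical tests were run.

\section{The model and the main results}

\subsection{Clock operators and walkers on a ring}

Fix $N\ge2$ and $n\ge3$, and put
\[
\zeta=e^{\pi\ii/N},\qquad \omega=\zeta^2,\qquad \vartheta=\zeta^{N-1},\qquad
m=\lfloor n/2\rfloor .
\]
The chain has $L$ spins with $N$ states each. On one spin we have $X^N=Z^N=1$ and
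$ZX=\omega XZ$, and we set $Y=\vartheta XZ$. For $N=2$ these are the Pauli matrices. Writing
$(V^{-1},V^0,V^{+1})=(X,Y,Z)$, where the superscripts are labels, we have
\begin{equation}\label{weyl}
(V^e)^N=1,\qquad V^eV^f=\omega V^fV^e\quad(e>f).
\end{equation}
Spin $t$ carries three non-zero couplings $g_t^{-},g_t^0,g_t^{+}$.

Fix a word $i_1,\dots,i_L$ with letters in the ring $\Z_n$. Place $k$ walkers on distinct
sites of the ring and perform $L$ steps. If the site $i_t$ is empty at step $t$, nothing
happens. Otherwise the walker at $i_t$ jumps by $e\in\{-1,0,1\}$, not onto another walker,
and contributes the factor $g_t^eV_t^e$. We call such an evolution a \emph{history} $D$. Its
weight $w(D)$ is the product of these factors, and $g(D)$ is the product of the couplings
alone. Its displacement $p(D)$ is the sum of the jumps. The initial and final sets of
occupied sites determine $p(D)$ modulo $n$.

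\subsection{Admissible words and the Hamiltonians}

Put $n$ \emph{wires}, labelled $1,\dots,n$, on the $n$ bonds of the ring, so that no two of
the wires $1,\dots,m$ are neighbours. Step $t$ exchanges the wires on the bonds
$i_t\pm\frac12$, so one wire moves up and one moves down. The word is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item at every step the wire that moves up has the smaller label, and this label is at most
$m$;
\item after the last step the wires are in their initial cyclic order.
\end{enumerate}
It is \emph{$R$-regular} if any $R$ consecutive steps contain an exchange of $c$ and $c'$
for all $c\le m$ and $c'>c$. Let $\rho_c$ be the number of exchanges of wire $c$ with wire
$n$.

Such words exist for all $n$. For $j\le m$, let \emph{stage $j$} consist of $n-j$ rounds, in
each of which the wires $1,\dots,j$ move up by one bond. These wires never become
neighbours, and each of them passes each of the other $n-j$ wires once. So (A1) holds and
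the cyclic order is restored. The stages $1,\dots,m$ form a cell of length
\begin{equation}\label{cell}
\Lambda=\sum_{j=1}^m j(n-j).
\end{equation}
Any number of repetitions of this cell is admissible and $\Lambda$-regular.

For $k=1,\dots,n-1$ we define a reference history $G_k$ with $k$ walkers:
\begin{itemize}
\item for $k\le m$ they occupy, at all times, the sites just above the wires $1,\dots,k$;
\item for $k>m$ they occupy the sites just below the wires $n-k+1,\dots,n$.
\end{itemize}
Lemma \ref{lem:ride} shows that these are histories. Let $I_k$ and $J_k$ be the initial and
final sets of $G_k$. At the initial and final times, a site just above one of the wires
$1,\dots,m$ lies just below a wire with label greater than $m$. Hence
\begin{equation}\label{flags}
I_1\subset\dots\subset I_{n-1},\qquad J_1\subset\dots\subset J_{n-1}.
\end{equation}
We also put $I_0=J_0=\emptyset$ and $I_n=J_n=\Z_n$.

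A history $D$ from $I_k$ to $J_k$ has an integer \emph{deficit}
$d(D)=|p(D)-p(G_k)|/n$. With $\Omega_k=w(G_k)$, the Hamiltonians are
\begin{equation}\label{Hk}
H_k=\vartheta^k\sum_{d(D)=1}\Omega_k^{-1}w(D),\qquad H=\sum_{k=1}^{n-1}\kappa_kH_k,
\end{equation}
where the $\kappa_k$ are constants. The transfer matrices and the spectral polynomials are
\begin{equation}\label{TP}
T_k(z)=\sum_D(-\vartheta^kz)^{d(D)}\,\Omega_k^{-1}w(D),\qquad
P_k(x)=\sum_D(-x)^{d(D)}\Big(\frac{g(D)}{g(G_k)}\Big)^N .
\end{equation}
All three sums are over histories from $I_k$ to $J_k$. For the repeated cell \eqref{cell},
the clock strings in $H_k$ repeat with period $\Lambda$, because the rules are invariant
under rotations of the ring.

\subsection{The cases $n=3$ and $n=4$}

For $n=3$ the repeated cell is the word $i_t=t$ with $L$ even. The walker of $G_1$ always
jumps up, and the active walker of $G_2$ always jumps down. In each case there are two ways
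to deviate from the reference and rejoin it with deficit one. With $\sx_t=g_t^-X_t$,
$\sy_t=g_t^0Y_t$ and $\sz_t=g_t^+Z_t$ they give
\begin{align*}
H_1&=\vartheta\sum_{t=1}^{L-1}\sz_t^{-1}\sx_t\,\sz_{t+1}^{-1}
+\vartheta\sum_{t=1}^{L-2}\sz_t^{-1}\sy_t\,\sz_{t+1}^{-1}\sz_{t+2}^{-1},\\
H_2&=\vartheta^2\sum_{t=1}^{L-1}\sx_t^{-1}\sy_t\,\sx_{t+1}^{-1}\sz_{t+1}
+\vartheta^2\sum_{t=1}^{L-2}\sx_t^{-1}\sy_t\,\sx_{t+1}^{-1}\sy_{t+1}\,\sx_{t+2}^{-1}.
\end{align*}
Take $N=2$, $g_t^+=1$, $g_t^-=\beta_t$ and $g_t^0=\lambda\beta_t\beta_{t+1}\tilde\beta_t$,
and rotate $(X,Y,Z)\to(Z,-Y,X)$. Then
\begin{align*}
H_1&=\sum_t\beta_tY_tX_{t+1}
+\lambda\sum_t\beta_t\beta_{t+1}\tilde\beta_t\,Z_tX_{t+1}X_{t+2},\\
H_2/\lambda&=\sum_t\tilde\beta_tX_tY_{t+1}
+\lambda\sum_t\tilde\beta_t\tilde\beta_{t+1}\beta_{t+1}\,X_tX_{t+1}Z_{t+2}.
\end{align*}
These are the two Hamiltonians of \cite{pozsgay} in the XY representation.

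For $n=4$ there is an example with a shorter period than \eqref{cell}. Put the wires
$1,3,2,4$ on the bonds $\frac12,\frac32,\frac52,\frac72$, and repeat the word $(1,2,3,0,2)$
an even number of times. The result is admissible and $10$-regular. For $N=2$ the terms of
$H_1$ are, up to coefficients and shifts by five sites,
\begin{gather*}
X_1Z_2Z_3Z_4,\quad Y_1Z_2Z_3,\quad Y_2Z_3Z_4,\quad X_3Z_4Z_6Z_7,\quad X_4Z_6Z_7Z_8,\quad
Y_4Z_6Z_7,\\
\text{and the six products}\quad
\{X_2Z_3Z_4,\ Y_3Z_4\}\times\{X_5,\ Y_5Z_6,\ Z_5Z_6Z_7\}.
\end{gather*}
The four products that end in $X_5$ or $Y_5Z_6$ form an induced four-cycle of the
frustration graph. The term $Y_6Z_7Z_8$ anti-commutes with the mutually commuting terms
$X_2Z_3Z_4Y_5Z_6$, $X_7Z_8Z_9X_{10}$ and $Y_8Z_9Y_{10}Z_{11}$, so there is also a claw.
Unlike in \cite{pozsgay}, even a single component can thus lie outside the classes solved in
\cite{ecf,unified}. A single Hamiltonian with such subgraphs and related couplings was
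solved earlier in \cite{fp}.

\subsection{Main results}\label{sec:main}

\begin{theorem}\label{thm}
Let $N\ge2$ and $n\ge3$, and take any admissible word of length $L$.
\begin{enumerate}[label=(\roman*),itemsep=0.3em]
\item If the word is $R$-regular, every term of $H_k$ acts on at most $k(n-k)R+1$
consecutive spins.
\item We have $T_k(z)=1-zH_k+\dots$ and $[T_k(z),T_l(z')]=0$ for all $k,l$. For $N=2$ and
real couplings every $H_k$ is Hermitian.
\item The inversion relation $\prod_{s=0}^{N-1}T_k(\omega^sz)=P_k(z^N)$ holds, and
\[
P_k(x)=\prod_{r=1}^{\cS_k}(1-\eps_{k,r}^Nx),\qquad
\cS_k=\sum_{c=1}^{\min(k,n-k)}\rho_c,\qquad \sum_{k=1}^{n-1}\cS_k=L .
\]
\item For all non-zero couplings the eigenvalues of $H$, with algebraic multiplicity, are
\begin{equation}\label{spec}
E(s)=\sum_{k=1}^{n-1}\kappa_k\sum_{r=1}^{\cS_k}\omega^{s_{k,r}}\eps_{k,r},\qquad
s_{k,r}\in\Z_N,
\end{equation}
where each of the $N^L$ labels $s$ occurs exactly once.
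\item Fix non-zero $\kappa_k$. The spectrum of $H$ is non-degenerate for all couplings
outside the zero set of a non-zero polynomial. In particular, this holds for generic real
couplings.
\end{enumerate}
\end{theorem}

Part (i) is proved in Section \ref{sec:local} and part (ii) in Section \ref{sec:comm}. The
inversion relation and the ladder operators are derived in Section \ref{sec:free}, and the
proof is completed in Section \ref{sec:deg}. In Section \ref{sec:end} we obtain the chains
of \cite{ffd,ap} as endpoints.

\section{Reference histories and locality}\label{sec:local}

We lift the ring to $\Z$ and number the walkers so that $x_j<x_{j+1}$ and $x_{j+k}=x_j+n$
for $j\in\Z$. We write $D(t)\le D'(t)$ if $x_j(t)\le x_j'(t)$ for all $j$. The history
$G^{(a)}$ is $G$ renumbered by $x_j\to x_{j-a}$. A history is \emph{greedy} if its active
walker jumps up whenever possible and stays otherwise. Let $\xi_c$ be the total displacement
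of wire $c$.

\begin{lemma}[Following the wires]\label{lem:ride}
Let $F$ be a set of $k$ wires. Suppose that whenever a wire of $F$ is exchanged with a wire
outside $F$, the former moves up. Then the sites just above $F$ form a greedy history $G$,
with $p(G)=\sum_{c\in F}\xi_c$. For every history $D$ with $k$ walkers:
\begin{enumerate}[label=(\alph*)]
\item $D(t-1)\le G(t-1)$ implies $D(t)\le G(t)$, and this holds for any greedy $G$;
\item $D(t)\ge G(t)$ implies $D(t-1)\ge G(t-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i=i_t$. The sites $i$ and $i+1$ lie just above the two exchanged wires. If both wires
are in $F$, the walker at $i$ is blocked and stays. If only the lower wire is in $F$, the
walker jumps up. If neither is, the site $i$ is empty. The remaining case is excluded, so
$G$ never has $i$ empty and $i+1$ occupied before the step.

A walker of a greedy history never moves down, so in (a) and (b) we need only consider a
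walker $j$ of $D$ that jumps from $i$ to $i+1$. In (a) the claim could fail only if walker
$j$ of $G$ is also at $i$ and is blocked. But then $x_{j+1}\le x_{j+1}^G=i+1$, so $D$ is
blocked too. In (b) it could fail only if walker $j$ of $G$ is at $i+1$ before and after the
step. Then walker $j-1$ of $G$ stays at $i$, which forces $x_{j-1}(t)=i$. This is
impossible, since $D$ has just vacated $i$.
\end{proof}

By (A1) the lemma applies to $F=\{1,\dots,k\}$. The reflection of the ring, combined with
the relabelling $c\to n+1-c$, preserves the rule that the smaller label moves up. It turns
the definition of $G_k$ for $k>m$ into the definition for $k\le m$. This has two
consequences.

First, among all histories that start from $I_k$, the displacement of $G_k$ is maximal for
$k\le m$ and minimal for $k>m$. Second, let $k\le m$ and let $D$ have deficit $d$. Then
$D(0)=G_k(0)$ and $D(L)=G_k^{(d)}(L)$, so
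\begin{equation}\label{sandwich}
G_k^{(d)}(t)\le D(t)\le G_k(t)\qquad\text{for all }t .
\end{equation}
In particular $G_k$ is the only history of deficit zero, and by reflection the same holds
for $k>m$. Thus $T_k(z)=1-zH_k+\dots$ and $P_k(0)=1$.

\begin{proof}[Proof of Theorem \ref{thm}(i)]
We treat $k\le m$. The other case follows by reflection, because regularity covers all pairs
$c\le n-k<c'$. Write $G=G_k$, let $d(D)=1$, and let $t_0$ be the first time with
$D(t_0)\ne G(t_0)$. Put $t_1=t_0+k(n-k)R$. We may assume $t_1\le L$. Let $D^+$ be the greedy
continuation of $D(t_0)$. By (a), $D\le D^+\le G$ from time $t_0$ on.

Call a wire occupied if $D^+$ has a walker just above it. When an occupied and an unoccupied
wire are exchanged, the one with the smaller label is occupied afterwards. So the sum of the
occupied labels decreases whenever the occupied set changes. If this set is not
$\{1,\dots,k\}$, there is an unoccupied $c\le k$ and an occupied $c'>k$. They meet within
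$R$ steps, so the set changes within $R$ steps. The sum can decrease at most $k(n-k)$ times.
Hence $D^+(t_1)=G^{(a)}(t_1)$ for some $a\ge0$.

If $a=0$, then (b) gives $D(t_0)\ge G(t_0)$, a contradiction. So
$D(t_1)\le G^{(1)}(t_1)$. By (a) and \eqref{sandwich}, $D=G^{(1)}$ from time $t_1$ on.
Therefore $w(D)$ and $\Omega_k$ have the same factors outside $[t_0,t_1]$.
\end{proof}

\begin{lemma}[Counting the modes]\label{lem:count}
We have $\sum_k\cS_k=L$, and for each $k$ there is a history from $I_k$ to $J_k$ with
deficit $\cS_k$.
\end{lemma}

\begin{proof}
By (A1) and (A2), the wires $c<c'$ are exchanged exactly $(\xi_c-\xi_{c'})/n$ times. Hence
$\xi_c=\xi_n+n\rho_c$, with $\rho_c=0$ for $c>m$, and
\[
L=\sum_{c<c'}(\rho_c-\rho_{c'})=\sum_{c\le m}(n+1-2c)\rho_c=\sum_k\cS_k .
\]

Let $k\le m$, and take the $k$ wires that start directly above the wires $1,\dots,k$. Their
labels exceed $m$, so they never move up. By the reflected Lemma \ref{lem:ride}, the sites
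just below them form a history. It starts at $I_k$, and by (A2) it ends at $J_k$. Its
displacement is $k\xi_n=p(G_k)-n\cS_k$.

Let $k>m$, and let $F$ consist of all wires except those that start directly below the wires
$1,\dots,n-k$. The excluded wires never move up, so Lemma \ref{lem:ride} applies to $F$. The
resulting history again goes from $I_k$ to $J_k$. Since $\sum_c\xi_c=0$, its displacement is
$-(n-k)\xi_n=p(G_k)+n\cS_k$.
\end{proof}

\section{Mutual commutativity}\label{sec:comm}

The results of Subsection \ref{sec:super}, and Propositions \ref{prop:nested},
\ref{prop:exch} and \ref{prop:frob}, hold for arbitrary words.

\subsection{Superposing two histories}\label{sec:super}

Draw the histories on the cylinder $[0,L]\times\mathbb R/n\Z$, with time running from left
to right and one horizontal line per site. During step $t$ the line $i_t$ branches into
three edges. One continues along the line, and the other two join the lines $i_t\pm1$. A
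history is then a family of non-touching paths.

Take a red history $D$ with $k$ walkers and a blue history $D'$ with $l$ walkers. By
\eqref{weyl}, the operator $\zeta^{-\operatorname{sgn}(e-f)}V^eV^f$ is symmetric in $e$ and
$f$. Therefore
\begin{equation}\label{phase}
w(D)w(D')=\zeta^{\varphi}U,\qquad w(D')w(D)=\zeta^{-\varphi}U,\qquad
\varphi=\sum\operatorname{sgn}(e-f).
\end{equation}
The sum is over the steps at which red jumps by $e$ and blue jumps by $f$. The operator $U$
depends only on how many times each edge is used, and not on the colours.

Orient red edges forwards and blue edges backwards. The edges used exactly once form
disjoint oriented simple curves, which are loops or arcs ending on the boundary. Their
vertical displacements add up to $p(D)-p(D')$. Reversing a loop, that is, exchanging its
colours, gives another pair of histories with the same boundary sets and the same $U$.

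Each non-zero term of $\varphi$ comes from a point where the two colours separate, and this
point lies on one of the curves. So $\varphi=\sum_\gamma\varphi(\gamma)$, and
$\varphi(\gamma)$ changes sign when $\gamma$ is reversed. Displace $\gamma$ slightly to its
left-hand side. Let $\Phi(\gamma)$ be the net number of red and blue paths that cross the
displaced curve from its left to its right, with both colours now followed forwards in time.

\begin{lemma}[Phase of a curve]\label{lem:phase}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A contractible loop has $\varphi(\gamma)=\pm1$.
\item A loop with winding number $\pm1$ has $\varphi(\gamma)=\pm(k+l)/2$.
\item An arc that joins the two boundaries has $\varphi(\gamma)=\Phi(\gamma)/2$.
\item Suppose that an arc starts and ends on the final boundary, and ends above its starting
point in the lifted picture. If there are $\mu$ doubly occupied sites and no other arc ends
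in between, then $\varphi(\gamma)=\mu+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Round the corners of $\gamma$. Its tangent is vertical only where the colours separate or
merge. One doubly used edge is attached at each such point, and no other used edge touches
$\gamma$. Let $s_\uparrow$ and $s_\downarrow$ count the separation points passed upwards and
downwards, and let $m_\downarrow$ count the merging points passed downwards. A separation
point is passed upwards exactly when red jumps higher than blue, so
$\varphi(\gamma)=s_\uparrow-s_\downarrow$.

The attached edge lies on the left of $\gamma$ exactly at the clockwise turns, which are
those counted by $s_\uparrow$ and $m_\downarrow$. Its two paths run towards $\gamma$ in the
first case and away from $\gamma$ in the second. Thus
$\Phi(\gamma)=2(s_\uparrow-m_\downarrow)$ and
\[
\varphi(\gamma)=\tfrac12\Phi(\gamma)+(m_\downarrow-s_\downarrow).
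\]
The last term counts, with signs, the passages of the tangent through the downward
direction. It is invariant under isotopies that fix the ends and the end tangents. It equals
$\pm1$ in case (a), by Hopf's theorem on turning tangents. In the other cases it vanishes,
as one sees by straightening the curve. Since paths are conserved, $\Phi$ is a homotopy
invariant. It equals $0$ in (a), $\pm(k+l)$ in (b) and $2\mu+2$ in (d).
\end{proof}

We write $\nu$ for the total contribution of the contractible loops to $\varphi$. Reversing
all of them is an involution. It sends $\nu$ to $-\nu$ and preserves $U$, the displacements
and the other curves. So in the sums below we may replace $\zeta^{-\nu}$ by $\zeta^{\nu}$.

\subsection{Cross-commutativity of the transfer matrices}

Let $\Delta^p_{IJ}$ be the sum of $w(D)$ over the histories from $I$ to $J$ with
displacement $p$.

\begin{proposition}[Nested boundary sets]\label{prop:nested}
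Let $I\subseteq I'$ and $J\subseteq J'$, with $|I|=|J|=k$ and $|I'|=|J'|=l$. Then
\begin{equation}\label{nested}
\Delta^p_{IJ}\,\Delta^{p'}_{I'J'}=\omega^{(lp-kp')/n+C}\,\Delta^{p'}_{I'J'}\,\Delta^p_{IJ},
\end{equation}
where $C$ depends only on the four sets, and $C=0$ if $k=l$.
\end{proposition}

\begin{proof}
By \eqref{phase} and the last remark, it suffices to show that
$\varphi=(lp-kp')/n+C+\nu$ for every pair of histories. If $k=l$ there are no arcs. The
winding numbers of the loops add up to $(p-p')/n$, and Lemma \ref{lem:phase}(b) gives the
claim.

If $k<l$, all arc ends are blue. So there are $l-k$ arcs, each running from the final
boundary to the initial one, and all loops are contractible. Let $j_D(y,t)$ be the largest
$j$ with $x_j(t)<y$. The difference
\[
j_D(y,t)-\frac1n\Big(ky-\sum_{j=1}^kx_j(t)\Big)
\]
depends only on $y$ modulo $n$ and on the set of occupied sites. The same holds for $D'$,
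with $l$ in place of $k$. An arc from height $y$ at time $L$ to height $x$ at time $0$
therefore has
\[
\Phi=j_D(x,0)-j_D(y,L)+j_{D'}(x,0)-j_{D'}(y,L)
=\frac{(k+l)(x-y)+p+p'}{n}+\dots
\]
The omitted terms are a function of $x$ plus a function of $y$, both taken modulo $n$ and
fixed by the four sets. Their sum over the arcs is a constant $2C$. The differences $x-y$
add up to $p-p'$. Hence
\[
\sum\Phi=\frac{(k+l)(p-p')+(l-k)(p+p')}{n}+2C=\frac{2(lp-kp')}{n}+2C,
\]
and Lemma \ref{lem:phase}(c) completes the proof.
\end{proof}

Define $A_k^a=\Delta_{I_kJ_k}^{p(G_k)+na}$, $A_k(u)=\sum_aA_k^au^a$ and
$\tA_k=\Omega_k^{-1}A_k$. Then $A_k^0=\Omega_k$ and
\begin{equation}\label{TA}
T_k(z)=\tA_k\big((-\vartheta^kz)^{\mp1}\big),
\end{equation}
with the upper sign for $k\le m$. The case $k=l$ of \eqref{nested} gives
\begin{equation}\label{twist}
A_k(u)\,\Omega_k=\Omega_k\,A_k(\omega^ku).
\end{equation}

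\begin{proof}[Proof of Theorem \ref{thm}(ii)]
Let $\Delta$ be any coefficient $\Delta^{p'}_{I'J'}$ with $l$ walkers whose boundary sets
are nested with $I_k$ and $J_k$, in either direction. Comparing \eqref{nested} for $A_k^a$
and for $A_k^0$ gives $\tA_k^a\Delta=\omega^{la}\Delta\tA_k^a$. By \eqref{flags} the same
phase appears for $\Delta=\Omega_l$. Hence
\begin{equation}\label{cross}
[\tA_k(u),\,\Omega_l^{-1}\Delta]=0 .
\end{equation}
The choice $\Delta=A_l^b$ proves the commutativity. For $N=2$ and real couplings,
$A_k^{\mp1}$ and $\Omega_k$ are Hermitian, and by \eqref{twist} they commute up to the sign
$(-1)^k$. So $H_k=\ii^k\Omega_k^{-1}A_k^{\mp1}$ is Hermitian.
\end{proof}

\section{The free-parafermion structure}\label{sec:free}

\subsection{The exchange relation}

Let $I,J,J'$ be sets of $k$ sites with $J'\setminus J=\{y\}$ and
$J\setminus J'=\{y+\delta\}$, where $0<\delta<n$. Let $\mu$ be the number of points of $J$
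strictly between $y$ and $y+\delta$. Choose $p_0$ in the residue class of the displacements
from $I$ to $J$, and put
\begin{equation}\label{AB}
A(u)=\sum_a\Delta_{IJ}^{p_0+na}u^a,\qquad B(u)=\sum_b\Delta_{IJ'}^{p_0-\delta+nb}u^b .
\end{equation}

\begin{proposition}[Exchange relation]\label{prop:exch}
We have
\begin{equation}\label{exch}
(u-v)A(\omega^{-k}u)B(v)=\omega^{\mu+1}\Big[(u-\omega^{-1}v)B(\omega^{-k}v)A(u)
+(\omega^{-1}-1)v\,B(\omega^{-k}u)A(v)\Big].
\end{equation}
In particular,
\begin{equation}\label{special}
A(u)B(\omega^{k+1}u)=\omega^{\mu+1}B(u)A(\omega^{k+1}u).
\end{equation}
\end{proposition}

\begin{proof}
Superpose a red history from the coefficient $A^a$ and a blue history from $B^b$. There is
exactly one arc, and it starts at $y$. Its lift does not cross its own translates, so it
ends at $y+\delta-\eta n$ with $\eta\in\{0,1\}$. By Lemma \ref{lem:phase}(d) its phase is
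$\mu+1$ for $\eta=0$ and $-(k-\mu)$ for $\eta=1$. The winding numbers of the loops add up to
$a-b+\eta$. Altogether
\[
\varphi=\mu+1+k(a-b)-\eta+\nu .
\]

Let $S_\eta^{ab}$ be the sum of $\zeta^\nu U$ over the pairs of type $\eta$. Reversing all
non-contractible loops shows that $S_\eta^{ab}=S_\eta^{b-\eta,\,a+\eta}$. So the functions
\[
F_0=\sum_{a,b}S_0^{ab}u^av^b,\qquad F_1=\sum_{a,b}S_1^{ab}u^{a+1}v^b
\]
are symmetric in $u$ and $v$. From \eqref{phase} we get
\begin{align*}
A(\zeta^{-k}u)B(\zeta^kv)&=\zeta^{\mu+1}\big(F_0+\zeta^{-1}F_1/u\big),\\
B(\zeta^{-k}v)A(\zeta^ku)&=\zeta^{-\mu-1}\big(F_0+\zeta F_1/u\big),\\
B(\zeta^{-k}u)A(\zeta^kv)&=\zeta^{-\mu-1}\big(F_0+\zeta F_1/v\big).
\end{align*}
Eliminating $F_0$ and $F_1$, and rescaling $u$ and $v$ by $\zeta^{-k}$, gives \eqref{exch}.
Setting $v=\omega u$ and rescaling $u$ gives \eqref{special}.
\end{proof}

\subsection{Inversion relation and one-particle energies}

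\begin{proposition}\label{prop:frob}
Let $A(u)$ be as in \eqref{AB}, with arbitrary $I$ and $J$. Put
$\sigma=(-1)^{(k+1)(N-1)}$ and $a(D)=(p(D)-p_0)/n$. Then
\begin{equation}\label{frob}
A(u)A(\omega^{k+1}u)\cdots A(\omega^{(N-1)(k+1)}u)=\sum_Dg(D)^N(\sigma u^N)^{a(D)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathsf E$ be the substitution $u\to\omega^{k+1}u$. Since $\mathsf E^N=1$, the left
side is $(A(u)\mathsf E)^N$. Multiplying $A$ by $u$ multiplies both sides by $\sigma u^N$,
so the choice of $p_0$ does not matter. We use induction on $L$, the case $L=0$ being
trivial. Let $i=i_L$.

If $i\in J$, the last step is a jump by zero. Then $A=A'g_L^0Y_L$, where $A'$ belongs to the
shorter word, and the claim follows.

If $i\notin J$, then
\[
A=A_{-1}\,g_L^-X_L+A_0+A_{1}\,g_L^+Z_L .
\]
Here $A_e$ belongs to the shorter word, has the final set $(J\cup\{i\})\setminus\{i+e\}$,
and is defined with $p_0-e$ in place of $p_0$. A term with $e=\pm1$ is absent if
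$i+e\notin J$. For $e<f$ the pair $(A_e,A_f)$ is of the form \eqref{AB}, with $\delta=f-e$
and $\mu=f-e-1$. So \eqref{special} gives
\[
(A_e\mathsf E)(A_f\mathsf E)=\omega^{f-e}(A_f\mathsf E)(A_e\mathsf E).
\]
Since $XZ=\omega^{-1}ZX$, the three terms $\tau_e$ of $A\mathsf E$ satisfy
$\tau_e\tau_f=\omega\tau_f\tau_e$ for all $e<f$. The $q$-binomial theorem at a primitive
$N$-th root of unity gives $(\sum_e\tau_e)^N=\sum_e\tau_e^N$. The induction hypothesis now
yields \eqref{frob}.
\end{proof}

Apply this to $A_k=\Omega_k\tA_k$, and move all factors $\Omega_k$ to the left with
\eqref{twist}. The factor with argument $\omega^{(k+1)s}u$ passes $N-1-s$ of them, and its
argument becomes $\omega^{s-k}u$. Hence
\begin{equation}\label{inv}
\prod_{s=0}^{N-1}\tA_k(\omega^su)=\sum_D\Big(\frac{g(D)}{g(G_k)}\Big)^N(\sigma u^N)^{a(D)} .
\end{equation}
Since $\sigma(-\vartheta^k)^N=-1$, equation \eqref{TA} turns this into
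$\prod_sT_k(\omega^sz)=P_k(z^N)$.

Let $d_k$ be the largest deficit of a history from $I_k$ to $J_k$. We define the
one-particle energies by
\[
P_k(x)=\prod_{r=1}^{d_k}(1-\eps_{k,r}^Nx).
\]
Lemma \ref{lem:count} gives $d_k\ge\cS_k$. Equality will be proved in Section \ref{sec:deg}.

\subsection{Ladder operators}

We call the couplings \emph{separated} if all the numbers $|\eps_{k,r}|$ are non-zero and
distinct, and $|\eps_{k,r}\eps_{l,r'}|\ne1$ for $k\ne l$. This is an open condition.

For separated couplings the roots of $P_k(z^N)$ are simple. By the inversion relation, the
eigenvalue of $T_k(z)$ on a joint eigenvector then has exactly one root in each orbit of
$z\to\omega z$ on these roots. So it has the form
\begin{equation}\label{labels}
\prod_{r=1}^{d_k}\big(1-\omega^{s_{k,r}}\eps_{k,r}z\big),\qquad s_{k,r}\in\Z_N .
\end{equation}

Put $J_k'=J_{k-1}\cup(J_{k+1}\setminus J_k)$. Define $B_k(u)$ by \eqref{AB}, with $I=I_k$,
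$J=J_k$, $J'=J'_k$ and $p_0=p(G_k)$. Let $\tB_k=\Omega_k^{-1}B_k$.

\begin{proposition}[Ladder operators]\label{prop:ladder}
Let the couplings be separated, and let $\psi$ be a joint eigenvector with $\tA_k(v)\psi=0$
for some $v\ne0$. Then $\tB_k(v)\psi$ is a non-zero joint eigenvector. Its eigenvalues
differ from those of $\psi$ only in that the root $v$ of $\tA_k$ is replaced by
$\omega^{-1}v$.
\end{proposition}

\begin{proof}
For $l\ne k$ the set $J'_k$ is nested with $J_l$. So $\tB_k(v)$ commutes with $\tA_l(u)$, by
\eqref{cross}.

Next we use that $p(G_k)$ is extremal. For $k\le m$, both $A_k$ and $B_k$ are polynomials in
$1/u$. For $k>m$, both are polynomials in $u$, and $B_k(0)=0$. Letting $u\to\infty$,
respectively $u\to0$, in \eqref{exch} gives
\[
\Omega_kB_k(v)=\omega^{\mu+1}C_k^{-1}B_k(\omega^{-k}v)\Omega_k,
\]
with $C_k=1$ for $k\le m$ and $C_k=\omega$ for $k>m$. Together with \eqref{twist}, this
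brings \eqref{exch} to the form
\[
(u-v)\tA_k(u)\tB_k(v)=C_k\Big[(u-\omega^{-1}v)\tB_k(v)\tA_k(u)
+(\omega^{-1}-1)v\,\tB_k(u)\tA_k(v)\Big].
\]
The last term annihilates $\psi$. So the eigenvalue of $\tA_k(u)$ is multiplied by
$C_k(u-\omega^{-1}v)/(u-v)$, as claimed.

It remains to show that $B_k(v)$ is invertible. Label the sites $1,\dots,n$, and let
$\cM(x)$ be the ordered product of $L$ numerical $n\times n$ matrices. The $t$-th matrix is
the identity except in row $i_t$, which has the entry $(g_t^e)^N$ in column $i_t+e$. A jump
from $n$ to $1$ gets an extra factor $x$, and a jump from $1$ to $n$ gets $x^{-1}$. Write
$[I,J]$ for the minor of $\cM(x)$ with rows $I$ and columns $J$. By the Cauchy-Binet
formula,
\[
[I,J]=\text{monomial}\times\sum_{D:\,I\to J}g(D)^N\big((-1)^{k-1}x\big)^{a(D)} .
\]
The sign arises because a jump between $n$ and $1$ permutes the $k$ walkers cyclically.

Put $x=(-1)^{k-1}\sigma v^N$. By \eqref{inv} we have $[I_k,J_k]=0$. If $B_k(v)$ were
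singular, then \eqref{frob} would give $[I_k,J'_k]=0$ as well. With
$I_k'=I_{k-1}\cup(I_{k+1}\setminus I_k)$, the Desnanot-Jacobi identity reads
\[
[I_{k-1},J_{k-1}]\,[I_{k+1},J_{k+1}]=\pm[I_k,J_k]\,[I'_k,J'_k]\pm[I_k,J'_k]\,[I'_k,J_k].
\]
So $[I_l,J_l]$ would vanish at $x$ for $l=k-1$ or $l=k+1$. For $l=0$ and $l=n$ this minor is
a non-zero constant. For the other $l$, its non-zero roots have moduli
$|\eps_{l,r}|^{\pm N}$. Since $|x|=|\eps_{k,r}|^{\pm N}$ for some $r$, this contradicts
separation.
\end{proof}

\section{The degeneracies in the spectrum}\label{sec:deg}

We first show that separated couplings exist, and that the energies can be placed on widely
different scales.

\begin{lemma}[Separation of scales]\label{lem:scales}
Let $g_t^e=\exp(\beta y_t^e)$, where the $3L$ real numbers $y_t^e$ are linearly independent
over $\mathbb Q$. As $\beta\to\infty$, after a suitable ordering,
\[
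|\eps_{k,r}|=e^{\beta\theta_{k,r}}(1+o(1)).
\]
Here $\theta_{k,1}>\dots>\theta_{k,d_k}$, and $|\theta_{k,r}|\ne|\theta_{l,r'}|$ whenever
$k\ne l$.
\end{lemma}

\begin{proof}
Write $g(D)=e^{\beta y(D)}$. Distinct histories from $I_k$ use distinct sets of pairs
$(t,e)$, so they have distinct $y(D)$. Superpose two histories from $I_k$ to $J_k$ with
deficits $d$ and $d'\ge d+2$. There are no arcs, and the winding numbers of the loops add up
to $\pm(d'-d)$. Reversing a suitable loop gives histories with deficits $d+1$ and $d'-1$,
and with the same total $y$. In particular all deficits $0,\dots,d_k$ occur.

Let $D_d$ maximize $y$ at deficit $d$. The same reversal shows that
\[
y(D_{d-1})+y(D_{d+1})\le2y(D_d).
\]
By linear independence, equality would force $D_{d-1}$ and $D_{d+1}$ to use the same pairs
$(t,e)$, which is impossible. So the numbers $\theta_{k,r}=y(D_r)-y(D_{r-1})$ strictly
decrease with $r$. The coefficient of $(-x)^d$ in $P_k$ is
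$e^{\beta N(y(D_d)-y(D_0))}(1+o(1))$. Rouch\'e's theorem gives the stated asymptotics of the
roots.

Now superpose $D_r$ and $D_{r-1}$, and pick a loop $\gamma$ whose winding number equals the
total winding number $\pm1$. Reversing all other loops preserves both deficits and the total
$y$. Since the maximizers are unique, there are no other loops. Thus $\theta_{k,r}$ is the
sum of the $y_t^e$ over the red edges of $\gamma$, minus the sum over its blue edges.

By linear independence, $|\theta_{k,r}|$ determines these two sets of pairs $(t,e)$, up to
exchanging the colours. By \eqref{phase} they determine $|\varphi(\gamma)|$, and Lemma
\ref{lem:phase}(b) gives $|\varphi(\gamma)|=k$. Hence $|\theta_{k,r}|$ determines $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(iii)--(v)]
The inversion relation was proved in Section \ref{sec:free}. By Lemma \ref{lem:scales}, the
separated couplings form a non-empty open set. Take couplings from this set. The commuting
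operators $T_k(z)$ have at least one joint eigenvector, with eigenvalues \eqref{labels}.
Proposition \ref{prop:ladder} shifts any single label $s_{k,r}$ by one unit and leaves the
others fixed. So there is a joint eigenvector for every choice of labels.

These $N^{\sum_kd_k}$ vectors have distinct joint eigenvalues, so they are linearly
independent. The Hilbert space has dimension $N^L$. With Lemma \ref{lem:count} we get
\[
L\ge\sum_kd_k\ge\sum_k\cS_k=L .
\]
Hence $d_k=\cS_k$ for every $k$, which proves (iii), and the vectors form a basis. The
coefficient of $z$ in \eqref{labels} gives the eigenvalues of $H_k$. Therefore
\[
\det(E-H)=\prod_s\big(E-E(s)\big)
\]
on an open set of couplings. The right side is a symmetric polynomial in the
$\eps_{k,r}^N$ for each $k$, so it is a polynomial in the coefficients of the $P_k$. Both
sides are thus Laurent polynomials in the couplings, and they agree everywhere. This proves
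(iv).

Finally, take the couplings of Lemma \ref{lem:scales} with large $\beta$. All exponents
$\theta_{k,r}$ are distinct. For $s\ne s'$, the difference $E(s)-E(s')$ is dominated by the
largest energy whose label differs, so it is non-zero. The discriminant of $\det(E-H)$ is
therefore a non-zero Laurent polynomial in the couplings. This proves (v).
\end{proof}

For $N=2$ and separated real couplings, the eigenbasis gives the familiar form
$H_k=\sum_r\eps_{k,r}\mathcal Z_{k,r}$. The $\mathcal Z_{k,r}$ are $L$ independent commuting
involutions, with eigenvalues $(-1)^{s_{k,r}}$. At a root $v$ of \eqref{inv}, the operator
$\tB_k(v)\tA_k(-v)$ flips one mode from one of its two states and annihilates the other
state. It plays the role of Fendley's raising and lowering operators \cite{ffd}, although we
have not normalized it to obey canonical anti-commutation relations.

\section{The multispin endpoint}\label{sec:end}

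The model of \cite{pozsgay} reduces to the FFD chain in a limit. Our family does the same
for the chains of Alcaraz and Pimenta \cite{ap}. Up to the direction of the numbering, these
are the Hamiltonians $\sum_jh_j$ in which $h_j^N$ is a scalar and
\begin{equation}\label{ap}
h_jh_{j'}=\omega^{-1}h_{j'}h_j\quad(0<j'-j\le p),\qquad [h_j,h_{j'}]=0\quad(j'-j>p).
\end{equation}
The FFD chain is the case $N=p=2$.

\begin{proposition}
Let $t_1<t_2<\dots$ be the steps in which wire $1$ moves. Send $g_t^-\to0$ for all $t$, and
$g_t^+\to0$ for all $t\notin\{t_j\}$. Then $H_1$ tends to a Hamiltonian $\sum_jh_j$ that
obeys \eqref{ap} with $p=n-1$, and its couplings can be chosen arbitrarily.
\end{proposition}

\begin{proof}
The walker of $G_1$ is active exactly at the steps $t_j$, and it jumps up there. So
$\Omega_1=\prod_jg_{t_j}^+Z_{t_j}$, and the limit exists. A surviving history of deficit one
stays in place at one step $t_j$, waits until wire $1$ has gone round the ring, and then
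follows $G_1$ again. Its term is
\[
h_j\propto g^0_{t_j}\,X_{t_j}Z_{t_{j+1}}^{-1}\cdots Z_{t_{j+n-1}}^{-1}\prod_tY_t .
\]
The last product is over the steps at which the waiting walker is active. These are not
among the $t_j$, and on those spins only $Y$ occurs. The relations \eqref{ap} follow, and
$g_{t_j}^0$ sets the coupling of $h_j$ freely.
\end{proof}

Letting $\kappa_k\to0$ for $k\ge2$ first, we see that every chain \eqref{ap} with $p\ge2$ is
realized at an endpoint of a family of finite-range Hamiltonians whose generic spectrum is
free and non-degenerate.

\section{Conclusions}

We constructed finite-range spin chains with free and non-degenerate spectra, for any number
$n-1\ge2$ of coupled components and any local dimension $N$. The mechanism has three parts.
Nested boundary sets make the transfer matrices commute. Regular crossings of the wires make
all the Hamiltonians local. The return of the wires to their initial order makes the number
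of modes equal to the number of spins. The cancellations found in \cite{pozsgay} are the
three-wire case of this mechanism.

Some questions remain open. As in \cite{pozsgay}, non-degeneracy is established for generic
inhomogeneous couplings. Formula \eqref{spec} also covers translation-invariant couplings,
but we have not determined when its values then coincide. The unit cell and our bound on the
range grow with $n$, so the limit $n\to\infty$ does not directly give a local
two-dimensional model. We have also not addressed the question, raised in \cite{pozsgay},
whether circuits of finite depth can map such chains to Jordan-Wigner solvable ones.

\end{document}
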